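# Quaternion Laughlin States as Ground States of an Isotropic Three Dimensional Fermi Gas

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** The Laughlin problem is solved in the isotropic 3D Landau level, whose wave functions are quaternion analytic. Any $N$-fermion state of this level that vanishes to odd order $m$ at coinciding points has degree at least $mN(N-1)/2$. Equality holds for exactly one rotational multiplet, generated by a Laughlin state on a plane of arbitrary orientation. This multiplet is the limiting ground state of a rotation invariant Schrödinger Hamiltonian with short range repulsion. A weak field $\vec B$ orients the plane, and the Hall tensor of the limiting state is $\sigma_{ij}=(e^2/mh)\sum_k\epsilon_{ijk}B_k/|\vec B|$. The zero modes obey an exclusion rule on spherical shells, which rules out a bulk liquid of nonzero filling.

PACS No. 73.43.-f; 71.70.Ej; 05.30.Pr.

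Laughlin's wave function [1] is backed by an exact statement: it is the unique densest zero mode of a short range repulsion in the 2D lowest Landau level (LLL) [2]. Balatsky [3] proposed a 3D version in which quaternions replace complex coordinates. He argued that an isotropic liquid in a magnetic field should have the Hall tensor

$$\sigma_{ij}=\frac{e^2}{h}\,\frac1m\sum_k\epsilon_{ijk}n_k,\qquad \vec n=\vec B/|\vec B|, \tag{1}$$

and quasiparticles with Haldane's exclusion statistics [4]. His 3D object is matrix valued and is not a wave function. Its projection onto a plane is imposed by hand, and no Hamiltonian is given.

A suitable Hilbert space was found by Li and Wu [5], who showed that spin-orbit coupling produces an isotropic 3D Landau level with quaternion analytic wave functions. The interacting problem remained open. Wu's review [6] calls the many-body quaternionic wave function a challenge, expects spontaneous spin polarization at low filling, and presents polarized trial states. Other higher dimensional Laughlin states live in four dimensions [7], or in stacks of planes fixed in advance [8]. To my knowledge, no earlier work determines the densest zero modes or the interacting ground state of the isotropic 3D level.

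I will determine both, for every $N\ge2$ and every odd $m$, with no assumption on the spins or the shape of the state. The spin polarization expected in Ref. [6] and the projection postulated in Ref. [3] both come out as consequences. Two methods are adapted from 2D: root configurations [9], and the short range limit of Seiringer and Yngvason [10].

**The quaternion Landau level and the integer state.**

Set $\hbar$, the mass, the charge and the oscillator frequency to 1. The Hamiltonian of Ref. [5] for a spin-$\frac12$ particle, with a weak trap $0\le\gamma<1$, is

$$h=\tfrac12(p^2+r^2-3)-(1-\gamma)\,\vec L\cdot\vec\sigma . \tag{2}$$

It is invariant under rotations and time reversal. Introduce the Dirac oscillator [11] ${\cal D}=-i\vec\sigma\cdot(\nabla+\vec r)$, for which ${\cal D}^\dagger{\cal D}=p^2+r^2-3-2\vec L\cdot\vec\sigma$. Then

$$\sum_ih_i=(1-\gamma)T+\gamma{\cal N},\qquad T=\tfrac12\sum_i{\cal D}_i^\dagger{\cal D}_i,\qquad {\cal N}=\tfrac12\sum_i(p_i^2+r_i^2-3). \tag{3}$$

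With $n_r$ the radial quantum number, $\frac12{\cal D}^\dagger{\cal D}$ has eigenvalues $2n_r$ for $j=l+\frac12$ and $2n_r+2l+1$ for $j=l-\frac12$. Its kernel, the LLL, is therefore separated from the rest by a gap of 2. It consists of the spinors

$$f(\vec r)\,e^{-r^2/2},\qquad \vec\sigma\cdot\nabla f=0. \tag{4}$$

Since the matrices $-i\sigma_k$ are the quaternion units, Eq. (4) is the condition of quaternion analyticity.

The solutions homogeneous of degree $l$ form the *shell* $V_l$, an irreducible multiplet with $j=l+\frac12$. Its standard basis is

$$|l,\mu\rangle=r^l\left(\sqrt{\tfrac{l+\mu+1/2}{2l+1}}\;Y_{l,\mu-1/2}\uparrow+\sqrt{\tfrac{l-\mu+1/2}{2l+1}}\;Y_{l,\mu+1/2}\downarrow\right), \tag{5}$$

and its highest vector is proportional to $(x+iy)^l\uparrow$. Filling the shells $l\le\Lambda$ gives the integer state, a ball of $(\Lambda+1)(\Lambda+2)$ particles.

The basic tool is the value of a pair function $F\in V_l\otimes V_{l'}$ when both particles sit at the same unit vector $\vec u$. Write $j=l+\frac12$ and $j'=l'+\frac12$.

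(a) *If $F(\vec u,\vec u)=0$ for all $\vec u$, then $F=0$.*

(b) *If $F(\vec u,\vec u)$ is a spin triplet for all $\vec u$, then $F$ contains only total angular momenta $S$ with $j+j'-S$ even.*

Each hypothesis defines a rotation invariant subspace of $V_l\otimes V_{l'}$, and each $S$ occurs there at most once. It is therefore enough to test the member $F=\sum_\mu C_\mu|l,\mu\rangle|l',-\mu\rangle$ of each multiplet.

At $\vec r=\hat z$ only $\mu=\pm\frac12$ survive in Eq. (5), and they have equal positive coefficients. Thus

$$F(\hat z,\hat z)\propto C_{1/2}\uparrow\downarrow+C_{-1/2}\downarrow\uparrow,\qquad C_{-\mu}=(-1)^{j+j'-S}C_\mu, \tag{6}$$

where the second relation is the Clebsch–Gordan symmetry [12].

The eigenvalue equation for the squared total angular momentum is a three-term recurrence for $C_\mu$ with nonzero off-diagonal coefficients. If $C_{1/2}$ vanished, so would its neighbor $C_{-1/2}$, and then every $C_\mu$. Hence $F(\hat z,\hat z)\neq0$. It is a triplet for even $j+j'-S$ and a singlet for odd $j+j'-S$. This proves (a) and (b).

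**Laughlin states and the fractional Hall effect in 3D.**

From here on the factor $\exp(-\sum_i r_i^2/2)$ is understood. Let $Z_m$, with $m$ odd, be the space of antisymmetric polynomials $f(\vec r_1,\dots,\vec r_N)$ with values in $(\mathbb C^2)^{\otimes N}$ such that

$$\vec\sigma_i\cdot\nabla_if=0,\qquad f=O(|\vec r_i-\vec r_j|^m)\quad\text{for all } i\ne j. \tag{7}$$

These are the zero modes of the contact repulsion that penalizes all relative derivatives of order less than $m$. Dilations preserve Eq. (7), so $Z_m$ is graded by the total degree $D$. On it, $\sum_ih_i=\gamma D$. I call this restriction the *zero range model*.

Let $q=-i\vec\sigma\cdot\vec r$ be the quaternion coordinate. For a spinor $\chi$ define

$$f_\chi=\prod_{i<j}\left[\chi^T\sigma_2\,(q_i-q_j)\,\chi\right]^m\;\chi\otimes\cdots\otimes\chi . \tag{8}$$

For $\chi=\uparrow$ the bracket equals $-(w_i-w_j)$, with $w=x+iy$. So $f_\uparrow$ is the polarized planar Laughlin state, and it lies in $Z_m$.

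For $U\in SU(2)$ one has $U^T\sigma_2U=\sigma_2$, so $f_{U\chi}$ is the rotation of $f_\chi$. The states (8) therefore span one multiplet in $Z_m$, with degree and angular momentum

$$D_0=\tfrac12mN(N-1),\qquad J=D_0+\tfrac12N . \tag{9}$$

The projections of Ref. [3] correspond to taking the spin $\chi$ along a coordinate axis. The question is whether some other state, which has about $l$ times as many orbitals per shell at its disposal, can be as dense. The answer is no.

Expand a homogeneous $f\in Z_m$ in components $f_\lambda\in V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_N}$. Call $\lambda$ a *root* of $f$ if it maximizes $\sum_i\lambda_i^2$ among the nonzero components.

**(A) Shell exclusion.** *Every root obeys $|\lambda_i-\lambda_j|\ge m$ for all $i\ne j$. In particular $D\ge D_0$.*

Fix a pair $i,j$. Keep only the components in which each other particle $k$ is in shell $\lambda_k$. Their sum still vanishes to order $m$ at $\vec r_i=\vec r_j$, because rescaling any other $\vec r_k$ preserves that condition. Contract the other particles with an arbitrary linear functional. This gives a pair function

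$$F=\sum_{l+l'=\lambda_i+\lambda_j}F_{ll'},\qquad F_{ll'}\in V_l\otimes V_{l'} .$$

Put $\delta=|\lambda_i-\lambda_j|$. Since $\lambda$ is a root, $F_{ll'}=0$ whenever $|l-l'|>\delta$.

Now place both particles on one line through the origin:

$$F(s\vec u,t\vec u)=\sum s^lt^{l'}F_{ll'}(\vec u,\vec u)=(st)^{\min(\lambda_i,\lambda_j)}\,R(s,t). \tag{10}$$

Here $R$ is homogeneous of degree $\delta$, and by Eq. (7) it is divisible by $(t-s)^m$.

If $\delta<m$, then $R=0$, so every $F_{ll'}(\vec u,\vec u)$ vanishes. Property (a) gives $F=0$ for every functional, which contradicts $f_\lambda\ne0$. Hence $\delta\ge m$, and $D\ge0+m+\dots+(N-1)m=D_0$.

**(B) Uniqueness.** *The elements of $Z_m$ of degree $D_0$ are exactly the linear combinations of the states (8).*

By (A) and antisymmetry, every nonzero $f$ of degree $D_0$ has the root $\lambda^*=(0,m,\dots,(N-1)m)$. So the linear map $f\mapsto f_{\lambda^*}$ is injective. It also commutes with rotations.

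Apply Eq. (10) to neighboring particles $k,k+1$, which lie in shells $l$ and $l+m$. Now $\delta=m$, and divisibility fixes $R$:

$$F(s\vec u,t\vec u)=(st)^l\,(t-s)^m\,F_{l,l+m}(\vec u,\vec u). \tag{11}$$

The scalar factor is odd under $s\leftrightarrow t$, so antisymmetry makes $F_{l,l+m}(\vec u,\vec u)$ a triplet. By (b), each neighboring pair in $f_{\lambda^*}$ carries only angular momenta that fall short of their maximum by an even integer.

Appendix A shows that these conditions force $f_{\lambda^*}$ into the highest multiplet of the tensor product, whose angular momentum is $\sum_k(\lambda_k^*+\frac12)=J$. The zero modes of degree $D_0$ thus span at most $2J+1$ dimensions. The states (8) already span that many, which proves (B).

These states arise from an ordinary pair potential, without any projection to the LLL. Let $W$ be a measurable radial function with values in $[0,\infty]$ that vanishes for $r>1$ and is not zero almost everywhere. Hard spheres are included. Define, by its quadratic form on antisymmetric functions,

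$$H_a=\sum_ih_i+\sum_{i<j}a^{-2}\,W\!\left(\frac{\vec r_i-\vec r_j}{a}\right),\qquad \gamma=a^\kappa . \tag{12}$$

**(C) Ground state.** *Fix $N$, and let $\max(1,2m-3)<\kappa<2m+1$. As $a\to0$, the $k$-th eigenvalue of $H_a/\gamma$ tends to the $k$-th smallest degree in $Z_m$, counted with multiplicity. For all sufficiently small $a$, the ground level is exactly one multiplet of angular momentum $J$, with a gap $\gamma(1+o(1))$ above it. Its projector converges in norm to the projector on the span of the states (8).*

The proof is in Appendix B. The windows are $1<\kappa<3$ for $m=1$, $3<\kappa<7$ for $m=3$, $7<\kappa<11$ for $m=5$, and so on. Apart from their endpoints they cover all $\kappa>1$. Weakening the trap therefore takes the isotropic gas through the whole Laughlin sequence.

A magnetic field selects the plane. Minimal coupling and a Zeeman term add $-\vec B\cdot\vec M+O(B^2)$ to $H_a$, where

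$$\vec M=\sum_i\left(\tfrac12\,\vec r_i\times\vec v_i+\tfrac g4\,\vec\sigma_i\right),\qquad \vec v=\vec p-(1-\gamma)\,\vec\sigma\times\vec r . \tag{13}$$

The added terms are form bounded by ${\cal N}+1$, so degenerate perturbation theory applies at fixed $a$. In $f_\uparrow$ one has $\langle\sum L_z\rangle=D_0$ and $\langle\sum|w_i|^2\rangle=D_0+N$. Therefore

$$\langle M_z\rangle=\tfrac14(g-2)N+\tfrac12\gamma(D_0+N).$$

The highest vector of the true ground multiplet has the same limit $\frac14(g-2)N$, because it converges in the form norm of ${\cal N}$ (Appendix B).

Take $g>2$ and $a$ small. By the Wigner–Eckart theorem, $\vec M$ is a positive multiple of $\vec J$ on the multiplet. An infinitesimal field then selects the state with $\vec J\cdot\vec n=J$, whose limit is $f_\chi$ with spin along $\vec n=\vec B/|\vec B|$. For $g<2$ the direction is reversed.

I now compute the Hall response of this state in the zero range model, where it is an exact ground state. Let $\rho$ be its density. The function $f_\chi$ is holomorphic in the plane normal to $\vec n$ and constant along $\vec n$. The current of $\vec p$ is therefore $\frac12\vec n\times\nabla\rho+\rho\,\vec n\times\vec r$. Adding the spin-orbit part of $\vec v$ gives

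$$\vec j=\tfrac12\,\vec n\times\nabla\rho+\gamma\rho\;\vec n\times\vec r . \tag{14}$$

The first term is a curl, the magnetization current. The second is the transport current $\vec j_{tr}$ [13].

Up to a constant, Eq. (2) is the flat Landau Hamiltonian of frequency $1-\gamma$ plus the potential $\frac12\gamma(2-\gamma)r^2$. The electric field of this potential is $\vec E=-\gamma(2-\gamma)\vec r$. Hence, exactly,

$$\vec j_{tr}=\frac{\rho}{2-\gamma}\;\vec E\times\vec n . \tag{15}$$

The density is a Gaussian along $\vec n$ times a sheet density $\rho_s$. The latter is the density of the Coulomb gas with weight $\prod|w_i-w_j|^{2m}e^{-\sum|w_i|^2}$. It is known [14] that, as $N\to\infty$, $\rho_s(\sqrt N\,w)$ converges weakly to $1/(\pi m)$ on the disc $|w|<\sqrt m$ and to zero outside.

Integrate Eq. (15) across the sheet and let $\gamma\to0$. The coefficient of $\vec E\times\vec n$ inside the droplet becomes $1/(2\pi m)$, which is $e^2/mh$ in ordinary units. This is Eq. (1), with $\sigma_{ij}$ a sheet conductance.

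The same value holds exactly at finite $N$, in the edge current form of Ref. [15]. By Eq. (14), the transport current through a half plane bounded by the axis is $I_N=\gamma N/2\pi$. By (A) and (B), the addition energy is $\mu_N=\gamma m(N-1)$. Thus

$$\frac{I_{N+1}-I_N}{\mu_{N+1}-\mu_N}=\frac1{2\pi m}=\frac{e^2}{mh}. \tag{16}$$

A quasihole at $q_0$ is obtained by multiplying Eq. (8) by $\prod_i\chi^T\sigma_2(q_i-q_0)\chi$. The product is again in $Z_m$.

To count quasiholes, confine the particles to the shells $l\le\Lambda$. By (A), the entries of any root are spaced by at least $m$. Conversely, every such pattern is the root of $f_\uparrow$ times a monomial symmetric polynomial in the $w_i$. Indeed, the leading monomial of this product dominates all the others, and $\sum\lambda_i^2$ increases strictly with dominance. The number of root patterns in 3D is therefore exactly

$$\binom{N+N_h}{N_h},\qquad N_h=\Lambda-m(N-1). \tag{17}$$

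Eq. (17) is also the dimension of the space of these zero modes with $\vec J\cdot\vec n=D+N/2$. In such a state every particle occupies the highest vector of its shell. The state is then the planar Laughlin state times a symmetric polynomial of degree at most $N_h$ in each variable.

Comparison with Haldane's formula $\binom{d+N_h-1}{N_h}$ [4] gives $d=N+1$. At fixed $\Lambda$,

$$\Delta d=-\frac1m\,\Delta N_h , \tag{18}$$

which is the quasihole rule suggested in Ref. [3]. It counts shell patterns, or states of a sheet with fixed orientation. The full space $Z_m$ is larger.

Finally, (A) shows that a zero mode confined to $l\le\Lambda$ exists if and only if $N\le\Lambda/m+1$. These shells contain $(\Lambda+1)(\Lambda+2)$ orbitals, so

$$\nu=\frac{N}{(\Lambda+1)(\Lambda+2)}\le\frac1{\Lambda+2}\;\longrightarrow\;0 . \tag{19}$$

No state of nonzero 3D filling avoids the two-body contact repulsion, whatever its spin structure. Since the proof of (A) does not use antisymmetry, the same bound holds for spin-$\frac12$ bosons and for mixtures, provided every pair obeys Eq. (7).

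In conclusion, the quaternion Laughlin state exists as a wave function, Eq. (8), and it is the unique densest zero mode in the isotropic 3D Landau level. Short range repulsion by itself polarizes the gas and collapses it onto a plane. The magnetic field only chooses that plane, while the Landau quantization comes from spin-orbit coupling. This is why Eq. (1) contains the direction of $\vec B$ but neither its magnitude nor a length.

Statements (A) and (B) hold for every $N$. In (C), the required smallness of $a$ depends on $N$, and no gap uniform in $N$ is claimed. Eqs. (15) and (16) concern the response of the zero range model to its confining field.

**Appendix A**

Let $j_k=m(k-1)+\frac12$, and let $[j]$ denote the multiplet of angular momentum $j$. Suppose that a tensor in $[j_1]\otimes\cdots\otimes[j_N]$ contains, for each neighboring pair, only pair momenta $P$ with $j_k+j_{k+1}-P$ even. I show by induction on $k$ that its first $k$ factors are coupled to their maximal momentum $j_1+\dots+j_k$.

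For $k=2$ the possible momenta are $m+1$ and $m$, and parity excludes $m$.

Assume the claim for some $k\ge2$. Put $A=j_1+\dots+j_{k-1}$, $b=j_k$ and $c=j_{k+1}$. After the later factors are contracted with any functional, the tensor lies in

$$[A+b]\otimes[c]\subset[A]\otimes[b]\otimes[c].$$

The smaller space contains each total momentum $S$ at most once, and the parity condition is rotation invariant. So it suffices to show that each multiplet with $S<A+b+c$ violates the condition on the pair $(b,c)$.

The amplitude of pair momentum $P$ in that multiplet is a nonzero multiple of

$$\begin{Bmatrix}A&b&A+b\\ c&S&P\end{Bmatrix}. \tag{A.1}$$

In Racah's formula [12] the summation index $z$ obeys both $z\ge c+S+(A+b)$ and $z\le A+b+c+S$, so there is only one term. The remaining factorials in its denominator have arguments

$$c+S-A-b,\quad b+c-P,\quad A+S-P,\quad b+P-c,\quad A+P-S,$$

all of which are nonnegative by the triangle inequalities. Hence (A.1) is nonzero for every $P$ allowed by the triangles $(b,c,P)$ and $(A,P,S)$.

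These values of $P$ are consecutive, and their number is the multiplicity of $S$ in $[A]\otimes[b]\otimes[c]$. If the multiplicity is at least 2, one of them has the forbidden parity.

The multiplicity also equals the number of allowed momenta of the pair $(A,b)$. The value $A+b$ is allowed. Since $A,b\ge\frac12$, so is $A+b-1$, unless $|S-c|=A+b$. For $S<A+b+c$ this leaves only $S=c-A-b$. In that case $P=c-b$, and $b+c-P=2b$ is odd, which is again forbidden. The induction is complete.

**Appendix B**

Here I prove (C). Let $E_k$ be the eigenvalues of $H_a$, and $d_k$ the degrees in $Z_m$, both in increasing order with multiplicity. Eq. (3) gives $H_a\ge\gamma{\cal N}$, so the spectrum is discrete. Constants $C$ do not depend on $a$.

*Step 1: a positive order of vanishing is odd.* Let an antisymmetric LLL polynomial have lowest term $G$ of order $k\ge1$ in $\vec r=\vec r_1-\vec r_2$. At lowest order, Eq. (4) for the two particles reads $\vec\sigma_1\cdot\nabla_rG=\vec\sigma_2\cdot\nabla_rG=0$.

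The identity $(\vec\sigma\cdot\vec r)(\vec\sigma\cdot\nabla)=\vec r\cdot\nabla-\vec\sigma\cdot\vec L$, with $\vec L$ the relative angular momentum, then gives

$$(\vec\sigma_1+\vec\sigma_2)\cdot\vec L\;G=2k\,G .$$

The left side has no singlet part. So $G$ is a triplet, and antisymmetry makes $k$ odd.

*Step 2: upper bound.* Let $\Phi$ belong to a fixed finite dimensional subspace of $Z_m$, with its Gaussian restored. Put $\eta_a=\prod_{i<j}\eta(|\vec r_i-\vec r_j|/a)$, where $\eta$ is smooth, equal to 0 on $[0,1]$ and equal to 1 on $[2,\infty)$.

The state $\eta_a\Phi$ has no interaction energy. Since ${\cal D}_i\Phi=0$,

$$\|{\cal D}_i(\eta_a\Phi)\|^2=\|(\nabla_i\eta_a)\Phi\|^2\le Ca^{-2}a^{2m+3}=o(\gamma), \tag{B.1}$$

because $\kappa<2m+1$. The same estimate and dominated convergence give $\eta_a\Phi\to\Phi$ in the form norm of ${\cal N}$. By the min-max principle, $\limsup E_k/\gamma\le d_k$.

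*Step 3: limits of low energy states lie in the closure of $Z_m$.* Let $\Psi_a$ be normalized, with energy at most $C\gamma$. Then $\langle{\cal N}\rangle\le C$, so a subsequence converges in norm to some $\Psi$.

Split $\Psi_a=\Phi_a+\Theta_a$, where $\Phi_a$ is the LLL projection. The gap of $T$ gives

$$\|\Theta_a\|^2+\sum_i\|{\cal D}_i\Theta_a\|^2\le C\gamma ,$$

so $\Phi_a\to\Psi$ as well.

Let $\theta$ be a smooth cutoff of compact support in $\mathbb R^{3N}$. Then

$$\|\nabla_1(\theta\Theta_a)\|^2=\|\vec\sigma_1\cdot\nabla_1(\theta\Theta_a)\|^2\le C\gamma .$$

Put $\tilde W=\min(W,1)$, so that $a^{-2}\tilde W(\vec r/a)\le r^{-2}$. Hardy's inequality gives

$$\int a^{-2}\tilde W\big((\vec r_1-\vec r_2)/a\big)\,|\theta\Theta_a|^2\le C\gamma .$$

The same bound holds for $\Psi_a$, by its interaction energy, and therefore for $\Phi_a$.

Let $f_a$ and $f$ be $\Phi_a$ and $\Psi$ with the Gaussian removed. Write $\vec r_1-\vec r_2=a\vec y$, and let $X$ denote the center of the pair together with the other coordinates. For any compact set of $X$,

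$$\int dX\int d^3y\;\tilde W(\vec y)\,|f_a(X,a\vec y)|^2\le Ca^{\kappa-1}. \tag{B.2}$$

The $f_a$ are harmonic and converge locally in $L^2$. Hence they converge to $f$ locally uniformly with all derivatives.

Expand $f_a(X,a\vec y)$ to order $k$ in $a\vec y$, with a uniform remainder $O(a^{k+1})$. The integral with weight $\tilde W$ defines a norm on the finite dimensional space of polynomials in $\vec y$ of degree at most $k$. It therefore controls each homogeneous part separately. For the Taylor term $t_{a,k}(X,\vec y)$ of order $k$, Eq. (B.2) gives

$$a^k\,\|t_{a,k}\|\le C\left(a^{(\kappa-1)/2}+a^{k+1}\right). \tag{B.3}$$

So the order $k$ term of $f$ vanishes whenever $2k+1<\kappa$. By the assumption on $\kappa$, this covers $k=0$ when $m=1$, and all $k\le m-2$ when $m\ge3$.

By dilation, each homogeneous part of $f$ vanishes to the same order. For $m\ge3$, Step 1 removes the even order $m-1$ as well. Antisymmetry extends the conclusion to all pairs. Thus $\Psi$ lies in the closure of $Z_m$.

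*Step 4: conclusion.* Apply Step 3 to the first $k$ eigenvectors, along a subsequence that attains $\liminf E_k/\gamma$. Their limits are orthonormal and lie in the closure of $Z_m$. By lower semicontinuity, $\langle{\cal N}\rangle\le\liminf E_k/\gamma$ on their span. The min-max principle gives $d_k\le\liminf E_k/\gamma$, and with Step 2 this proves $E_k/\gamma\to d_k$.

By (A) and (B), $d_1=\dots=d_{2J+1}=D_0$. The state $(\sum_iw_i)f_\uparrow$ shows that $d_{2J+2}=D_0+1$.

Every limit of the lowest $2J+1$ eigenvectors therefore lies in the multiplet (8), and the spectral projectors converge in norm. Since $\langle{\cal N}\rangle\to D_0$, the vectors also converge in the form norm of ${\cal N}$.

Both projectors commute with rotations. Once their distance is less than 1, their ranges are equivalent representations. The lowest $2J+1$ states then form one irreducible multiplet of angular momentum $J$, and by Schur's lemma they are exactly degenerate. This proves (C).
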